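\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheoremstyle{plainsl}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{.}{.5em}{\thmnumber{#2.}\ \thmname{#1}}
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\runin}[1]{\bigskip\refstepcounter{section}\noindent\textbf{\thesection.\enspace #1.}\enspace}
\renewcommand{\labelenumi}{\textup{\roman{enumi})}}
\newcommand{\B}{\mathfrak B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\UM}{\mathcal{UM}}

\begin{document}

\begin{center}
{\large\bf THE FELL BUNDLE OF A MEASURABLE TWISTED ACTION\\[4pt]
AS A RETRACT OF A TRIVIAL BUNDLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

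\begin{quote}\small
We give a direct proof of the theorem of Exel and Laca that the crossed product of a separable $C^*$-algebra by a measurable twisted action of a second-countable, locally compact group comes from a continuous Fell bundle. The stabilization trick is not used. Beyond elementary integration theory, the only analytic tool is the continuity of translation in $L^1$.
\end{quote}

\runin{Introduction}
Let $A$ be a separable $C^*$-algebra, with multiplier algebra $\M(A)$ and unitary multiplier group $\UM(A)$, and let $G$ be a second-countable, locally compact group. A \emph{measurable twisted action} $(\theta,w)$, in the sense of Busby and Smith \cite{BS}, consists of automorphisms $\theta_t$ of $A$ and unitaries $w(r,s)\in\UM(A)$ such that, for all $r,s,t\in G$ and $a\in A$,
\begin{enumerate}
\item $\theta_e=\mathrm{id}$ and $w(e,t)=w(t,e)=1$,
\item $\theta_r\theta_s=\mathrm{Ad}\,w(r,s)\circ\theta_{rs}$,
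\item $\theta_r(w(s,t))\,w(r,st)=w(r,s)\,w(rs,t)$,
\item the map $t\mapsto\theta_t(a)$ is Borel, and $w$ is strictly measurable.
\end{enumerate}
Here a map $u$ into $\M(A)$ is called \emph{strictly measurable} if $au(\cdot)$ and $u(\cdot)a$ are Borel for every $a$ in $A$. Write $dt$ for a left Haar measure and $\Delta$ for the modular function. The operations
\begin{equation}\label{BSops}
\begin{aligned}
(f*g)(t)&=\int f(r)\,\theta_r(g(r^{-1}t))\,w(r,r^{-1}t)\,dr,\\
f^*(t)&=\Delta(t)^{-1}\,w(t,t^{-1})^*\,\theta_t(f(t^{-1}))^*
\end{aligned}
\end{equation}
turn $L^1(G,A)$ into the Banach $*$-algebra $L^1(G,A,\theta,w)$ of \cite{BS}. Its enveloping $C^*$-algebra is the Packer--Raeburn crossed product $A\rtimes_{\theta,w}G$ \cite[Remark 2.6]{PR}.

Exel and Laca \cite{EL} proved that, although $(\theta,w)$ is only measurable, these two algebras are the cross sectional algebras of a \emph{continuous} Fell bundle with underlying set $A\times G$. Their proof draws its continuity from the stabilization trick \cite[Theorem 3.4]{PR}, which supplies a strongly continuous action on $A\otimes\K$ exterior equivalent to the stabilized twisted action ($\K$ being the compact operators). They form the semi-direct product bundle of that action, extend a projection to a continuous multiplier of this bundle, and identify $A\times G$ with the resulting corner.

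The purpose of this note is to prove their theorem without any of these steps. Two explicit formulas exhibit $A\times G$ as a retract of a trivial Banach bundle. The first sends $(a,t)$ to the function $s\mapsto\theta_s(a)w(s,t)$, and the second averages a function back into the fiber over $t$. A change of variables shows that the retraction is continuous. This one fact gives both the continuous sections required of a bundle and their density in $L^1(G,A,\theta,w)$. No automatic continuity theorem, and no general theorem on the existence of bundle topologies or of sections, is needed. At the end we check that our topology is the one defined in \cite{EL}.

The question has an earlier history, by way of group extensions. Busby \cite{Busby} matched bundles with ``locally continuous'' twisted group algebras. Leinert \cite{Leinert} extended his result by constructing the extension belonging to a measurable factor system directly as a topological group; see also Brown \cite{Brown} for extensions of Polish groups. (Our account of these three papers rests on their abstracts.) Like Leinert, we take the topology from a natural ambient space, but we have no group extension to construct.

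Several ingredients below are borrowed. The plan of embedding $A\times G$ in a larger bundle and projecting sections onto it is that of \cite{EL}. The function $\theta_s(a)w(s,t)$ is familiar from the regular representation of a twisted action \cite{BS,PR}, which also underlies the stabilization trick, and our embedding is an analogue of the Krasner--Kaloujnine embedding of a group extension in a wreath product \cite{KK}. Continuity of translation on spaces of measurable functions is a standard device in Moore's cohomology theory \cite{Moore}. What we add is the averaging retraction, and the observation that it makes the other machinery unnecessary.

\runin{The Main Results}
Fix a measurable twisted action $(\theta,w)$ of $G$ on $A$. Let $\B=A\times G$, write $a\delta_t$ for $(a,t)$, and let $\pi\colon\B\to G$ be the projection. Each fiber $\B_t=A\delta_t$ is a copy of the Banach space $A$. With
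\[
(a\delta_r)(a'\delta_s)=a\theta_r(a')w(r,s)\delta_{rs},\qquad
(a\delta_t)^*=\theta_t^{-1}(a^*)w(t^{-1},t)^*\delta_{t^{-1}},
\]
$\B$ is the usual Fell bundle over $G$ regarded as a discrete group \cite[Section 2]{Exel}. This is a purely algebraic consequence of (i)--(iii). The same formulas make sense on $\M(A)\times G$. There, identifying $a$ with $a\delta_e$, the elements $\delta_t=1\delta_t$ are unitary and satisfy
\[
\delta_t\,a\,\delta_t^*=\theta_t(a),\qquad \delta_r\delta_s=w(r,s)\delta_{rs}.
\]

By definition \cite[II.13.4, VIII.16.2]{FD}, a Hausdorff topology makes $\B$ a \emph{continuous} Fell bundle over $G$ when
\begin{itemize}
\item[(a)] $\pi$, the norm and the fiberwise linear operations are continuous, and $b_i\to0\delta_t$ whenever $\|b_i\|\to0$ and $\pi(b_i)\to t$,
\item[(b)] $\pi$ is open,
\item[(c)] the product and the involution are continuous.
\end{itemize}

Let us first dispose of measurability. A map into a separable metric space is Borel if and only if its distance to each point is Borel. Thus $t\mapsto\theta_t^{-1}(a)$ is Borel, because $\|\theta_t^{-1}(a)-a'\|=\|a-\theta_t(a')\|$. The expressions $\theta_t^{\pm1}(a)$, $a\,w(r,s)^{\pm1}$ and $w(r,s)^{\pm1}a$ are then Borel in the group variables and continuous in $a$, hence jointly Borel, since $A$ is separable. This accounts for the measurability of the integrands below.

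Fix a \emph{right} Haar measure $\lambda$ on $G$ and a Borel function $\rho>0$ with $\int\rho\,d\lambda=1$. Put
\[
d\mu=\rho\,d\lambda,\qquad X=L^1(\mu,A).
\]
Then $X$ is a separable Banach space, with norm $\|\xi\|_X=\|\rho\xi\|_1$, where $\|\cdot\|_1$ is the $L^1$ norm for $\lambda$. For any function $u$ on $G$ let $(R_tu)(s)=u(st)$.

\begin{definition}
For $b=a\delta_t$ in $\B$, define $\widehat b\in X$ by
\[
\widehat b(s)=\delta_s\,b\,\delta_{st}^*=\theta_s(a)w(s,t).
\]
For $\xi$ in $X$ and $t$ in $G$, define $P_t\xi\in\B_t$ by
\[
P_t\xi=\int\delta_r^*\,\xi(r)\,\delta_{rt}\,d\mu(r)
=\Bigl(\int\theta_r^{-1}\bigl(\xi(r)w(r,t)^*\bigr)\,d\mu(r)\Bigr)\delta_t .
\]
\end{definition}

\begin{proposition}\label{algebra}
For $t\in G$, $b\in\B_t$ and $c\in\B$,
\begin{enumerate}
\item $\widehat b$ depends linearly on $b$, and $\|\widehat b\|_X=\|\widehat b(s)\|=\|b\|$ for every $s$,
\item $\widehat{bc}=\widehat b\cdot R_t\widehat c$ and $\widehat{b^*}=(R_t^{-1}\widehat b)^*$, the operations on the right being pointwise,
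\item $P_t\colon X\to\B_t$ is a linear contraction, and $P_t\widehat b=b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both (i) and (iii) hold because the $\delta$'s are unitary and $\mu$ is a probability measure. For (ii), with $c\in\B_r$, write
\[
\delta_s\,bc\,\delta_{str}^*=(\delta_s\,b\,\delta_{st}^*)(\delta_{st}\,c\,\delta_{str}^*),
\qquad
\delta_s\,b^*\delta_{st^{-1}}^*=(\delta_{st^{-1}}\,b\,\delta_s^*)^*.\qedhere
\]
\end{proof}

Recall that $R$ is a strongly continuous group of isometries of $L^1(\lambda)$ and of $L^1(\lambda,A)$. Hence $(t,h)\mapsto R_th$ is jointly continuous on these spaces. We use this in two forms.

\begin{lemma}\label{translation}
Suppose that $t_n\to t$ in $G$.
\begin{enumerate}
\item If $h\in L^1(\lambda,A)$ and $u\colon G\to\UM(A)$ is strictly measurable, then $h\cdot R_{t_n}u\to h\cdot R_tu$ in $L^1(\lambda,A)$.
\item If $\xi_n\to\xi$ in $X$ and $\|\xi_n(s)\|\le C$ for all $n$ and $s$, then $R_{t_n}\xi_n\to R_t\xi$ in $X$.
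\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $h\cdot R_tu=R_t\bigl((R_t^{-1}h)\,u\bigr)$, since multiplication by $u$ is an isometry of $L^1(\lambda,A)$. In (ii) we may assume, by passing to subsequences, that $\xi_n\to\xi$ almost everywhere. Then
\[
\bigl\|(R_{t_n}^{-1}\rho)\xi_n-(R_t^{-1}\rho)\xi\bigr\|_1
\le C\,\bigl\|R_{t_n}^{-1}\rho-R_t^{-1}\rho\bigr\|_1+\bigl\|(R_t^{-1}\rho)(\xi_n-\xi)\bigr\|_1\to0,
\]
the last term by dominated convergence. Applying $R_{t_n}$ we get $\rho\,R_{t_n}\xi_n\to\rho\,R_t\xi$ in $L^1(\lambda,A)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{retraction}
The map $(\xi,t)\mapsto\widehat{P_t\xi}$ is continuous from $X\times G$ to $X$.
\end{lemma}

\begin{proof}
The map is a linear contraction in $\xi$, so it is enough to fix $\xi$ and let $t_n\to t$. We have
\[
\widehat{P_t\xi}(s)=\int\delta_s\delta_r^*\,\xi(r)\,\delta_{rt}\delta_{st}^*\,d\mu(r).
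\]
Put $s=qr$. Since $\delta_{qr}\delta_r^*=w(q,r)^*\delta_q$, the integrand equals
\[
w(q,r)^*\,\theta_q(\xi(r))\,w(q,rt),
\]
in which $t$ occurs only as a translation of the function $w_q=w(q,\cdot)$. Let
\[
h_q(r)=\rho(qr)\rho(r)\,w(q,r)^*\,\theta_q(\xi(r)).
\]
By Tonelli's theorem and the right invariance of $\lambda$, we have $\int\|h_q\|_1\,d\lambda(q)=\|\xi\|_X<\infty$ and
\[
\bigl\|\widehat{P_{t_n}\xi}-\widehat{P_t\xi}\bigr\|_X
\le\int\bigl\|h_q\cdot R_{t_n}w_q-h_q\cdot R_tw_q\bigr\|_1\,d\lambda(q).
\]
The last integrand is at most $2\|h_q\|_1$, and it tends to zero for almost every $q$ by (\ref{translation}.i). Dominated convergence finishes the proof.
\end{proof}

We can now prove the two theorems of \cite{EL}.

\begin{theorem}\label{topology}
For every measurable twisted action $(\theta,w)$ of a second-countable, locally compact group $G$ on a separable $C^*$-algebra $A$, the topology induced by the injection
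\[
b\in\B\ \longmapsto\ (\widehat b,\pi(b))\in X\times G
\]
makes $\B$ a continuous Fell bundle over $G$.
\end{theorem}

\begin{proof}
The topology is metrizable. The injection is linear and isometric on fibers, so (a) is inherited from $X\times G$.

Let $U\subseteq\B$ be open and let $b\in U$. The section $t\mapsto P_t\widehat b$ is continuous by (\ref{retraction}) and passes through $b$ by (\ref{algebra}.iii). The inverse image of $U$ under this section is a neighborhood of $\pi(b)$ contained in $\pi(U)$. This proves (b).

Finally, let $b_n\to b$ and $c_n\to c$. By (\ref{algebra}.i) the functions $\widehat{b_n}$ and $\widehat{c_n}$ are uniformly bounded. Pointwise products and adjoints preserve the convergence in $X$ of uniformly bounded sequences. Therefore (\ref{algebra}.ii) and (\ref{translation}.ii) give $b_nc_n\to bc$ and $b_n^*\to b^*$, which is (c).
\end{proof}

From now on $\B$ carries this topology. Let $C_c(\B)$ be the space of its compactly supported continuous sections. Recall \cite[II.15, VIII.5]{FD} that $L^1(\B)$ is the completion of $C_c(\B)$ for the norm $\int\|\gamma(t)\|\,dt$, realized as usual by almost everywhere limits of Cauchy sequences, with the operations
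\begin{equation}\label{Fellops}
(\gamma*\eta)(t)=\int\gamma(r)\,\eta(r^{-1}t)\,dr,\qquad
\gamma^*(t)=\Delta(t)^{-1}\gamma(t^{-1})^*.
\end{equation}
Its enveloping $C^*$-algebra is the cross sectional $C^*$-algebra $C^*(\B)$ \cite[VIII.17.2]{FD}.

\begin{theorem}\label{algebras}
In the situation of (\ref{topology}), put $\psi(f)(t)=f(t)\delta_t$. Then $\psi$ is an isometric $*$-isomorphism of $L^1(G,A,\theta,w)$ onto $L^1(\B)$. Consequently it induces an isomorphism $A\rtimes_{\theta,w}G\cong C^*(\B)$.
\end{theorem}

\begin{proof}
For any $f\colon G\to A$, define $\tilde f\colon G\to X$ by $\tilde f(t)=\widehat{f(t)\delta_t}$. If $f$ is Borel then so is $\tilde f$, since its distance to each $\xi\in X$ is Borel by Tonelli's theorem. In particular $t\mapsto\widehat{a\delta_t}$ is Borel for each $a$ in $A$. So if $\psi(f)$ is a continuous section, then
\[
\|f(t)-a\|=\bigl\|\tilde f(t)-\widehat{a\delta_t}\bigr\|_X
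\]
is Borel in $t$ for each $a$, and $f$ is Borel. Hence $C_c(\B)\subseteq\psi(L^1(G,A))$.

Now let $f\in L^1(G,A)$ and $\varepsilon>0$. Then $\tilde f\in L^1(G,X)$, so there is an $F$ in $C_c(G,X)$ with $\int\|F(t)-\tilde f(t)\|_X\,dt<\varepsilon$. The section $\gamma(t)=P_t(F(t))$ lies in $C_c(\B)$ by (\ref{retraction}), and by (\ref{algebra}.iii)
\[
\int\|\gamma(t)-f(t)\delta_t\|\,dt=\int\bigl\|P_t\bigl(F(t)-\tilde f(t)\bigr)\bigr\|\,dt<\varepsilon .
\]
Thus $\psi$ carries $L^1(G,A)$ isometrically onto a complete space of sections in which $C_c(\B)$ is dense, that is, onto $L^1(\B)$.

Substituting $\gamma=\psi(f)$ and $\eta=\psi(g)$ in (\ref{Fellops}) gives (\ref{BSops}). For the involution, note that $(a\delta_{t^{-1}})^*=\delta_{t^{-1}}^*a^*=w(t,t^{-1})^*\theta_t(a)^*\delta_t$. So $\psi$ is a $*$-isomorphism, and it passes to the enveloping $C^*$-algebras.
\end{proof}

This completes the proof of the Exel--Laca theorem. In \cite[Theorem 2.4]{EL} the topology is described in terms of a chosen stabilization. To recover that formulation as well, we show that every such choice yields the topology above.

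\begin{proposition}
Let $\beta$ be an action of $G$ on $A\otimes\K$ and let $v\colon G\to\UM(A\otimes\K)$ be strictly measurable, with
\[
\beta_s=\mathrm{Ad}\,v_s\circ(\theta_s\otimes\mathrm{id}),\qquad
v_{st}=v_s\,(\theta_s\otimes\mathrm{id})(v_t)\,(w(s,t)\otimes1).
\]
Fix a minimal projection $p\in\K$ and put $j(a\delta_t)=(a\otimes p)v_t^*$. Then the topology of (\ref{topology}) is the one induced by $b\mapsto(j(b),\pi(b))$ from the product topology of $(A\otimes\K)\times G$.
\end{proposition}

\begin{proof}
For $b\in\B_t$ the two hypotheses give $v_s^*\beta_s(j(b))=(\widehat b(s)\otimes p)\,v_{st}^*$. Let $b_n\in\B_{t_n}$, where $t_n\to t$. Since $x\mapsto v_s^*\beta_s(x)$ is a linear isometry, we have for every $s$
\[
\|j(b_n)-j(b)\|=\bigl\|(\widehat{b_n}(s)\otimes p)\,v_{st_n}^*-(\widehat b(s)\otimes p)\,v_{st}^*\bigr\|.
\]
Integrating in $s$ and using the triangle inequality,
\[
\Bigl|\,\|j(b_n)-j(b)\|-\|\widehat{b_n}-\widehat b\|_X\Bigr|
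\le\int\bigl\|(\widehat b(s)\otimes p)(v_{st_n}^*-v_{st}^*)\bigr\|\,d\mu(s).
\]
The right side tends to zero by (\ref{translation}.i), applied to $A\otimes\K$. So the two topologies, both metrizable, have the same convergent sequences and limits.
\end{proof}

\renewcommand{\refname}{\normalsize\normalfont\scshape\centering References}
\bigskip

\end{document}
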